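# A Short Proof of Nollet's Theorems on Integral Subschemes of Codimension Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ be an even linkage class of subschemes of pure codimension two in $\mathbb P^n$, other than the arithmetically Cohen-Macaulay class. Nollet found two numerical conditions on the integral members of $\mathcal L$. He also showed that a member which satisfies them and dominates an integral one deforms with constant cohomology to an integral one. We give a short proof of both results, valid in every characteristic. One construction of double links, applied with negative height and with positive height, serves for both.

## Introduction

By a theorem of Gruson and Peskine [2], the numerical characters of integral arithmetically Cohen-Macaulay space curves are those without gaps. Nollet extended this to the other even linkage classes of codimension two in $\mathbb P^n$. He gave necessary conditions for integrality [10, theorem 5.8] and a converse for subschemes which dominate an integral one [10, theorem 5.11]. Further necessary conditions, coming from fixed loci, appear in [11]. Here we reprove the two theorems of [10], whose original proof is the only one known to us.

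Most of that proof concerns necessity. It passes to the residual class, where it needs the theorem that minimal subschemes link to minimal subschemes. It then computes how the invariants change under a link, proves sharp bounds for the degrees of complete intersections containing a subscheme, and runs an induction using Hilbert schemes, flag schemes and semicontinuity. None of these steps occurs below, and neither does the theory of admissible characters. No result proved in [10] is assumed.

Section one states what we quote: the structure theorem for $\mathcal L$, on which the definitions rest, and Bertini's theorem. Section two defines the invariants and reads off their properties from a single basic double link.

Section three constructs double links of an integral subscheme by multiplying its ideal on a hypersurface by a rational function. This view of double links comes from [3] and [7]. In positive height the result is [10, proposition 5.10], which we obtain without first constructing an integral residual subscheme. Double links of negative height were used by Strano [13] and Hartshorne [4] to strengthen the Lazarsfeld-Rao property.

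Section four proves the two theorems. Necessity (theorem 4.4) follows from one descending double link and two short comparisons of resolutions; this is the main simplification. For the converse (theorem 4.5) we keep Nollet's strategy of successive ascending double links and shorten its execution. A closing example explains a degenerate case which must be allowed in the statement of the necessary conditions.

## 1. Background on Even Linkage

Let $k$ be an algebraically closed field, $n\ge 3$ and $R=k[x_0,\dots,x_n]$. For a finitely generated graded module $M$, let $M_{\le l}$ be the submodule generated by the elements of degree at most $l$. Let $\Delta^nM$ be the $n$th difference of the Hilbert function of $M$. We write $[l\ge a]$ for $1$ if $l\ge a$ and $0$ otherwise. Then $\Delta^nR(-a)(l)=[l\ge a]$, so $\Delta^nP(l)=\operatorname{rank}P_{\le l}$ when $P$ is free.

We fix an even linkage class $\mathcal L$ of subschemes of $\mathbb P^n$ of pure codimension two (without embedded components) which are not arithmetically Cohen-Macaulay. The *Rao modules* $H^i_*(\mathcal I_X)$, $1\le i\le n-2$, vanish in large degrees and are not all zero. Up to a common shift they are the same for all $X\in\mathcal L$.

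**Definition 1.1.** Let $X\in\mathcal L$ have homogeneous ideal $I_X$.

- $s_0(X)$ is the least degree of a nonzero form $f\in I_X$.
- $s_1(X)$ is the least degree in which $I_X\ne(f)$.
- $t_1(X)$ is the least degree of a form in $I_X$ which is coprime to some form of degree $s_0(X)$ in $I_X$.
- $e(X)=\max\{l:H^{n-2}(\mathcal O_X(l))\neq0\}$.

Thus $s_0(X)\le s_1(X)\le t_1(X)$. By local duality, the module $\operatorname{Ext}^1_R(I_X,R)=\operatorname{Ext}^2_R(R/I_X,R)$ begins in degree $-e(X)-n-1$.

**Definition 1.2.** A *basic double link* of $X$ is the subscheme with ideal $gI_X+(f)$, where $f\in I_X$ and $g$ are coprime forms of positive degree. We say that $X$ *deforms to* $Y$ if they are joined by a flat family in $\mathcal L$ along which all the numbers $h^i(\mathcal I(l))$ are constant. We say that $Y$ *dominates* $X$, and write $X\le Y$, if some sequence of basic double links starting at $X$ ends at a subscheme which deforms to $Y$.

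**Theorem 1.3.** *There are a subscheme $X_0\in\mathcal L$ and a nonzero finitely generated graded module $N_0$ without free summands with the following properties. Here the height $h_X$ of $X\in\mathcal L$ is defined by $H^i_*(\mathcal I_X)(h_X)\cong H^i_*(\mathcal I_{X_0})$ for $1\le i\le n-2$.*

*(a) Every $X\in\mathcal L$ dominates $X_0$.*

*(b) Every $X\in\mathcal L$ has a resolution*
$$0\to P\to N_0\oplus L\to I_X(h_X)\to0\tag{1}$$
*with $P$ and $L$ free. For $X_0$ there is one of the form $0\to P_0\to N_0\to I_{X_0}\to0$.*

*(c) If $X$ and $Y$ have the same height and have resolutions (1) with the same terms $P$ and $L$, then each deforms to the other.*

This is Rao's correspondence together with the Lazarsfeld-Rao property. For locally Cohen-Macaulay subschemes it is due to [12], [7] and [1]. The form above is obtained by applying $H^0_*$ to the resolutions of [9, §2, proposition 3.9 and theorem 3.26]; see also [8]. The subschemes of height zero are called *minimal*.

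**Theorem 1.4** (Bertini; see [5, théorème 6.10]). *A general hyperplane section of an integral locally closed subscheme of projective space of dimension at least two is integral.*

## 2. Numerical Invariants

It is convenient to twist every ideal by its height.

**Definition 2.1.** Let $s_0,s_1,t_1,e$ be the invariants of $X_0$, and put $\varepsilon_0=e+n+1$. For $X\in\mathcal L$ set $J_X=I_X(h_X)$ and
$$\sigma_X=s_0(X)-h_X,\qquad \tau_X=s_1(X)-h_X,\qquad \varepsilon_X=e(X)+n+1-h_X.$$
Thus $J_X$ begins in degree $\sigma_X$, and $\operatorname{Ext}^1_R(J_X,R)$ begins in degree $-\varepsilon_X$. Define
$$\eta_X=\Delta^nJ_X-\Delta^nI_{X_0},\qquad \theta_X(l)=\eta_X(l)-[l\ge\sigma_X]+[l\ge s_0].$$

The functions called $\eta_X$ and $\theta_X$ in [10] are ours evaluated at $l-h_X$. The interval $[s_0+h_X,\,t_1+h_X-1]$ used there therefore becomes $[s_0,t_1-1]$.

**Definition 2.2.** Consider the following conditions on a function $\theta:\mathbb Z\to\mathbb N$.

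- (C1) If $l\ge s_0$ and $\theta(l)=0$, then $\theta(l+1)=0$.
- (C2) If $l<t_1$ and $\theta(l)=0$, then $\theta(l-1)=0$.

The function $\theta$ is *connected about* $[s_0,t_1-1]$ if it satisfies both and is positive on this interval, which may be empty. Under (C1) and (C2), a zero in the interval forces $\theta=0$. So the two conditions together say exactly that $\theta$ is zero or connected about $[s_0,t_1-1]$.

**Lemma 2.3.** *Let $X,Y\in\mathcal L$.*

*(a) If $X\le Y$, then $\eta_X\le\eta_Y$. In particular $\eta_X\ge0$.*

*(b) $\sigma_X\le s_0$, $\ \varepsilon_X\ge\varepsilon_0$ and $\deg X\ge\deg X_0+h_X$.*

*(c) $\eta_X$ vanishes outside $[\sigma_X,\varepsilon_X)$, is positive on $[\sigma_X,s_0)$, and has sum $h_X$.*

*(d) $\theta_X\ge0$, $\ \tau_X\le s_1$, and $\theta_X(l)=0$ for $l<\tau_X$. Also $\theta_X(l)=\eta_X(l)$ for $l\ge s_0$.*

*(e) If $\eta_X=\eta_Y$, then $Y$ deforms to $X$.*

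*Proof.* Let $X'$ be the basic double link with ideal $gI_X+(f)$. Put $a=\deg f-h_X$ and $b=a-\deg g$, so that $a\ge\sigma_X$. There is an exact sequence
$$0\to R(-a)\to J_X\oplus R(-b)\to I_{X'}(h_X+\deg g)\to0.$$
It shows that $h_{X'}=h_X+a-b$, so the last term is $J_{X'}$. Dualizing gives
$$0\to (R/(f,g))(a)\to\operatorname{Ext}^1_R(J_{X'},R)\to\operatorname{Ext}^1_R(J_X,R)\to0.$$
Therefore
$$\eta_{X'}(l)=\eta_X(l)+[l\ge b]-[l\ge a],\qquad\sigma_{X'}=\min(\sigma_X,b),\qquad\varepsilon_{X'}=\max(\varepsilon_X,a),$$
and $\deg X'=\deg X+\deg f\deg g$. All these invariants are unchanged by deformation. This proves (a). It also shows that (b) and (c), which are trivial for $X_0$, pass from $X$ to $X'$. By theorem 1.3(a) they hold throughout $\mathcal L$.

The first and last assertions of (d) follow from (b) and (c). If $f\in I_X$ and $f_0\in I_{X_0}$ are nonzero forms of least degree, then
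$$\theta_X=\Delta^n(J_X/Rf)-\Delta^n(I_{X_0}/Rf_0).\tag{2}$$
The first term vanishes below $\tau_X$. The second vanishes below $s_1$ and is positive at $s_1$. Since $\theta_X(s_1)\ge0$ we get $\tau_X\le s_1$, and then both terms vanish below $\tau_X$.

In (e) the heights agree by (c). Take resolutions (1) with terms $P,L$ for $X$ and $P',L'$ for $Y$. The free modules $P\oplus L'$ and $P'\oplus L$ have the same $\Delta^n$, so they are isomorphic. Add the identity of $L'$ to the first resolution and that of $L$ to the second, and apply theorem 1.3(c). ∎

**Lemma 2.4.** *The resolution (1) can be chosen with $P$ generated in degrees $\le\varepsilon_X$. The module $P_0$ is generated in degrees $\le\varepsilon_0$.*

*Proof.* Suppose that $P$ has a summand $R(-a)$ with $a>\varepsilon_X$. Since $\operatorname{Ext}^1_R(J_X,R)_{-a}=0$, the projection $P\to R(-a)$ extends to $N_0\oplus L$. As $N_0$ has no free summand, its image lies in $(x_0,\dots,x_n)R(-a)$. Hence $L\to R(-a)$ is surjective; in particular $L\ne0$. Passing to kernels removes a summand $R(-a)$ from both $P$ and $L$, and we repeat. ∎

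## 3. Double Links on an Integral Hypersurface

**Lemma 3.1.** *Let $U\subset\mathbb P^n$ be integral and locally closed, of dimension at least two. Let $\varphi\in H^0(\mathcal O_U(w))$ with $w\ge1$. For general $u\in R_w$, the zero scheme of $\varphi+u$ in $U$ is integral.*

*Proof.* The monomials of degree $w$ together with $\varphi$ embed $U$ in a projective space. Apply theorem 1.4, scaling the coefficient of $\varphi$ to $1$. ∎

The next lemma is a form of [10, proposition 5.1].

**Lemma 3.2.** *Let $X\in\mathcal L$ be integral, and let $t=s_0(X)$ or $t\ge s_1(X)$. Then there is an irreducible form $f\in I_X$ of degree $t$ such that the localization of $R/(f)$ at $I_X$ is a discrete valuation ring.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of the two-dimensional regular local ring $R_{I_X}$. We need $f$ to be irreducible and outside $\mathfrak m^2$.

A form $f_1\in I_X$ of least degree is irreducible, because $I_X$ is prime. As $k$ is perfect, some partial derivative of $f_1$ is nonzero. Its degree is too small for it to lie in $I_X$, so $f_1\notin\mathfrak m^2$. This settles the case $t=s_0(X)$.

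Otherwise choose $g\in(I_X)_t$ not divisible by $f_1$, and let $f=g+uf_1$ with $u$ a general form of degree $t-s_0(X)$. By lemma 3.1 with $\varphi=g/f_1$, the hypersurface $f=0$ is integral away from $f_1=0$. Since $f_1\nmid f$, the form $f$ is irreducible. Any two values of $u$ for which $f\in\mathfrak m^2$ are congruent modulo $I_X$, so $f\notin\mathfrak m^2$ for general $u$. ∎

**Proposition 3.3.** *Let $X\in\mathcal L$ be integral. Let $a,b$ be integers such that $b\le\varepsilon_X$, and either $a=\sigma_X$ or $a\ge\tau_X$. Then there is $X'\in\mathcal L$ with*
$$\eta_{X'}(l)=\eta_X(l)+[l\ge b]-[l\ge a].$$
*If $b<a$, then $X'$ can be taken integral.*

*Proof.* Put $t=a+h_X$ and $w=a-b$, and take $f$ of degree $t$ as in lemma 3.2. Let $A=R/(f)$ and $\mathfrak p=I_X/(f)$. Regard $\mathfrak p^{-1}=\operatorname{Hom}_A(\mathfrak p,A)$ as a fractional ideal of the domain $A$. Then
$$\mathfrak p^{-1}/A\cong\operatorname{Ext}^1_A(A/\mathfrak p,A)\cong\operatorname{Ext}^2_R(R/I_X,R)(-t),$$
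and this module begins in degree $a-\varepsilon_X\le w$. Choose $\varphi\in\mathfrak p^{-1}\setminus A$ of degree $a-\varepsilon_X$.

Since $A$ is Cohen-Macaulay, $A=\bigcap A_{\mathfrak q}$, where $\mathfrak q$ runs over the primes of height one. We have $\varphi\in A_{\mathfrak q}$ for $\mathfrak q\ne\mathfrak p$, so $\varphi\notin A_{\mathfrak p}$. After multiplying by a power of a linear form outside $\mathfrak p$, we may assume that
$$\varphi\in\mathfrak p^{-1},\qquad\varphi\notin A_{\mathfrak p},\qquad\deg\varphi=w.\tag{3}$$

The ideal $\varphi\mathfrak p\cong\mathfrak p(-w)$ of $A$ is proper, because $X$ is not a complete intersection. Like $\mathfrak p$, it is the intersection of its localizations at the primes $\mathfrak q$, so it is unmixed of height one. Thus $\varphi\mathfrak p=I_{X'}/(f)$ for a subscheme $X'$ of pure codimension two. For a nonzero form $g\in\mathfrak p$ we have $(g):\mathfrak p=(\varphi g):\varphi\mathfrak p$ in $A$. Hence $X$ and $X'$ are linked to the same subscheme, and $X'\in\mathcal L$.

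The Rao modules of $X$ and $X'$ can be computed from $\mathfrak p$ and $\varphi\mathfrak p$, so $h_{X'}=h_X+w$. It follows that $\mathfrak p(h_X)$ is both a quotient of $J_X$ by $R(-a)$ and a quotient of $J_{X'}$ by $R(-b)$. This gives the formula for $\eta_{X'}$.

Now suppose that $w\ge1$. Replace $\varphi$ by $\varphi+u$ with $u\in R_w$ general, which preserves (3). On $U=\operatorname{Proj}A\setminus X$ the section $\varphi$ is regular and cuts out $X'\cap U$. This scheme is integral by lemma 3.1. As $A_{\mathfrak p}$ is a discrete valuation ring, (3) gives $\varphi\mathfrak pA_{\mathfrak p}=A_{\mathfrak p}$, so $X'$ does not contain $X$. Therefore all associated points of $X'$ lie in $U$, and $X'$ is integral. ∎

## 4. Integral Members of an Even Linkage Class

The necessary conditions come from three propositions. The first is the analogue of the absence of gaps in [2].

**Proposition 4.1.** *If $X\in\mathcal L$ is integral, then $\eta_X(l)>0$ exactly when $\sigma_X\le l<\varepsilon_X$.*

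*Proof.* Apply proposition 3.3 with $a=\sigma_X$ and $b=\varepsilon_X$. For $l$ in the stated range, $\eta_X(l)-1=\eta_{X'}(l)\ge0$. Outside that range $\eta_X$ vanishes by lemma 2.3(c). ∎

The next proof uses the submodules $N_{\le l}$, whose ranks also govern the construction of minimal curves in [7, chapter IV].

**Proposition 4.2.** *If $X\in\mathcal L$ is integral and $\tau_X\le l<t_1$, then $\theta_X(l)>0$.*

*Proof.* Choose the resolution (1) as in lemma 2.4. Put $N=N_0\oplus L$ and $Q=P_0\oplus L$, so that $N/P=J_X$ and $N/Q=I_{X_0}$. With $M=N/N_{\le l}$ and $C=J_X/(J_X)_{\le l}$, there is an exact sequence
$$P/P_{\le l}\to M\to C\to0.\tag{4}$$
A form of least degree in $I_X$ is irreducible and $l\ge\tau_X$, so $(J_X)_{\le l}$ contains two coprime forms. Hence $C$ is supported in codimension at least two. Suppose that $\theta_X(l)=0$.

*Case 1: $l\ge s_0$.* Here $\eta_X(l)=0$, so $l\ge\varepsilon_X$ by proposition 4.1. Thus $P=P_{\le l}$ and $M\cong C$. The module $I_{X_0}/(I_{X_0})_{\le l}$ is a quotient of $M$, so it too is supported in codimension at least two. The forms of degree $l$ in $I_{X_0}$ therefore have no common factor. A general one is coprime to a given form of degree $s_0$, contrary to $l<t_1$.

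*Case 2: $l<s_0$.* Here $N_{\le l}=Q_{\le l}$. So $M$ is an extension of $I_{X_0}$ by the free module $Q/Q_{\le l}$, and is torsion-free. Since $\sigma_X\le l<s_0$, we have
$$\operatorname{rank}Q_{\le l}-\operatorname{rank}P_{\le l}=\eta_X(l)=1=\operatorname{rank}N-\operatorname{rank}P.$$
Thus $M$ has the same rank as the free module $P/P_{\le l}$, and the first map of (4) is injective. The resulting short exact sequence splits, because $\operatorname{Ext}^1_R(C,R)=0$. As $M$ is torsion-free, $C=0$ and $M$ is free. But then $N\cong Q_{\le l}\oplus M$ is free, contrary to the choice of $N_0$. ∎

The third proof adapts the comparison of resolutions by which Lazarsfeld and Rao [6] prove uniqueness of certain minimal curves.

**Proposition 4.3.** *If $X\in\mathcal L$ is integral and $\sigma_X>\varepsilon_0$, then $X$ is minimal.*

*Proof.* By lemma 2.4, $P_0$ is generated in degrees in which $J_X$ is zero. So the map $N_0\to J_X$ of (1) factors through a map $I_{X_0}\to I_X(h_X)$. This map is multiplication by a form $g$, since $\operatorname{Hom}_R(I_{X_0},R)=R$. It induces isomorphisms on $H^i_*$ for $1\le i\le n-2$, because the two maps from $N_0$ do.

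If $g$ were in $I_X$, the map would factor through $R$, and all the Rao modules would vanish. So $g\notin I_X$. As $gI_{X_0}\subset I_X$ and $I_X$ is prime, we get $X\subset X_0$. Hence $\deg X\le\deg X_0$, and $h_X=0$ by lemma 2.3(b). ∎

**Theorem 4.4** (Nollet [10, theorem 5.8]). *Let $X\in\mathcal L$ be integral and not minimal. Then*

1. *$\theta_X$ is connected about $[s_0,t_1-1]$, or else $\theta_X=0$ and $s_1=t_1$;*
2. *$s_0(X)\le e+n+1+h_X$.*

*Proof.* For $l\ge s_0$, proposition 4.1 shows that $\theta_X(l)=0$ if and only if $l\ge\varepsilon_X$. This gives (C1). For $l<t_1$, proposition 4.2 and lemma 2.3(d) show that $\theta_X(l)=0$ if and only if $l<\tau_X$. This gives (C2), and also shows that $\theta_X=0$ forces $t_1\le\tau_X\le s_1$. The second assertion is proposition 4.3. ∎

**Theorem 4.5** (Nollet [10, theorem 5.11]). *Let $X,Y\in\mathcal L$, with $X$ integral and $X\le Y$. Assume that $\theta_Y$ is zero or connected about $[s_0,t_1-1]$, and that $s_0(Y)\le e+n+1+h_Y$. Then $Y$ deforms, with constant cohomology and through subschemes in $\mathcal L$, to an integral subscheme.*

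*Proof.* The assumptions say that $\theta_Y$ satisfies (C1) and (C2) and that $\sigma_Y\le\varepsilon_0$. By lemma 2.3(a) we have $\eta_X\le\eta_Y$. Every subscheme satisfying this inequality has height at most $h_Y$, so we may replace $X$ by an integral one of greatest height. By lemma 2.3(e) it suffices to show that $\delta=\eta_Y-\eta_X$ is zero.

If it is not, choose $b<a$ such that $\delta$ is positive on $[b,a)$ and $\delta(b-1)=\delta(a)=0$. We check the hypotheses of proposition 3.3.

Suppose that $b>\varepsilon_X$. Then $\eta_Y(b-1)=\eta_X(b-1)=0$, and $b-1\ge\varepsilon_0\ge\sigma_Y$. Since $\eta_Y$ is positive on $[\sigma_Y,s_0)$, it follows that $b-1\ge s_0$. Thus $\theta_Y(b-1)=0$ and $\theta_Y(b)=\eta_Y(b)>0$, contrary to (C1). Hence $b\le\varepsilon_X$.

Suppose that $a<\tau_X$. Then $\theta_X$ vanishes at $a-1$ and at $a$. Also $\sigma_Y\le a-1$, because $\eta_Y(a-1)>0$. Subtracting the definitions of $\theta_Y$ and $\theta_X$ gives
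$$\theta_Y(l)=\delta(l)-1+[l\ge\sigma_X]\qquad\text{for }l=a-1,\ a.$$
Since $\theta_Y(a)\ge0$, we get $a\ge\sigma_X$ and $\theta_Y(a)=0$. As $a<\tau_X\le s_1\le t_1$, condition (C2) gives $\theta_Y(a-1)=0$, which forces $a-1<\sigma_X$. Hence $a=\sigma_X$.

Proposition 3.3 now yields an integral $X'\in\mathcal L$ with $\eta_{X'}\le\eta_Y$ and $h_{X'}=h_X+a-b>h_X$. This contradicts the choice of $X$. ∎

**Example 4.6.** The alternative $\theta_X=0$ in theorem 4.4 cannot be dropped. Consider four lines of one ruling on a smooth quadric in $\mathbb P^3$, as in [10, example 5.13]. This curve has $\sigma=\varepsilon$, so it is minimal by lemma 2.3(c), and we may take it as $X_0$. Here $s_0=2$ and $s_1=t_1=4$. A smooth curve $X$ of type $(1,5)$ on the quadric is integral of height one in the same class. By (2) we have $\theta_X=0$, although the interval $[s_0,t_1-1]$ is not empty.

This alternative is not written out in [10, theorem 5.8]. It is present in theorem 4.7 and proposition 5.2 of that paper, from which the statement is deduced. Theorem 4.5 covers both alternatives.
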